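\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\renewcommand{\b}{\beta}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\setlength{\baselineskip}{16pt}

\title{A short proof of the holonomy Yang--Baxter equation for quantized
universal enveloping algebras at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

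\begin{abstract}
The holonomy Yang--Baxter equation of Kashaev and Reshetikhin is derived, for
every simple Lie algebra, directly from the universal $R$-matrix at generic
$q$. The proof uses neither a twisted Yang--Baxter equation nor Poisson geometry.
\end{abstract}

\section{Introduction}

Kashaev and Reshetikhin \cite{KR} attached an operator-valued power series
$R^{V,W}(x,y)$ to each pair of generic formal representations of a quantized
enveloping algebra at a root of 1. Their main theorem \cite[Theorem 2]{KR} is
the holonomy Yang--Baxter equation for these series. Their argument splits the
universal $R$-matrix into a singular and a regular part. It then needs a twisted
Yang--Baxter equation for the regular part, obtained from asymptotic expansions
and the Campbell--Hausdorff formula \cite{Re,Ga}; the results of Weinstein and
Xu \cite{WX} for the singular part; a lift of the dressing action to the
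algebra; and a coherent choice of the operators implementing this lift.

We give a proof which needs none of these four ingredients. It rests on three
observations.
\begin{itemize}
\item The logarithm of each root factor of the universal $R$-matrix has a
simple pole with central residue. So conjugation by the whole $R$-matrix
specializes to the root of 1, together with its ordinary Yang--Baxter equation.
\item Three relations between $L$-operators determine how this automorphism
moves central characters.
\item The constant term of a generic formal representation is a projective
module. So an intertwiner at the base point extends to the formal neighborhood.
\end{itemize}
The resulting intertwiners satisfy the equation up to a scalar, and
determinants show that the scalar is 1.

The closest earlier work is the later paper \cite{KR2} of Kashaev and
Reshetikhin on $gl_2$. The ideas of defining $R^{V,W}$ as an intertwiner and of
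normalizing its determinant are taken from there. In \cite{KR2}, and in the
treatments of $sl_2$ in \cite{BGPR,MR}, the construction relies on explicit
rank one formulas for the automorphism on generators. The three observations
replace these formulas in every rank.

Section 2 fixes notation for generic $q$. Section 3 contains the first two
observations. In section 4 we prove the theorem and then check that our
operators are given by the formula of \cite{KR}. The results we quote are the
$R$-matrix for generic $q$, the PBW basis with its central $\ell$-th powers,
and Lusztig's Frobenius map.

\section{Quantized enveloping algebras for generic $q$}

Let $\g$ be a simple complex Lie algebra with root lattice $Q$ and weight
lattice $P$. Short roots have $(\b,\b)=2$, and $q_\b=q^{(\b,\b)/2}$.

\subsection{The algebra $U_q$}

Let $U_q$ be the quantized enveloping algebra of $\g$ over $\C(q)$, with
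generators $E_i,F_i$ and $L_\mu$, $\mu\in P$, and comultiplication
\[
\D L_\mu=L_\mu\ot L_\mu,\quad \D E_i=E_i\ot1+L_{\alpha_i}\ot E_i,\quad
\D F_i=F_i\ot L_{-\alpha_i}+1\ot F_i .
\]
It is $Q$-graded, and $L_\mu aL_{-\mu}=q^{(\mu,\nu)}a$ for $a$ of weight $\nu$.
A reduced word for the longest element of the Weyl group orders the positive
roots as $\b_1,\dots,\b_N$ and gives root vectors $E_\b,F_\b$
\cite[Ch.~8]{Ja}. Put $\bar E_\b=(q_\b-q_\b^{-1})E_\b$ and
$E_\b^{(n)}=E_\b^n/[n]_{q_\b}!$, and likewise for $F_\b$.

A tensor whose factors have weights $\nu_1,\dots,\nu_n$ has \emph{total weight}
$\sum\nu_k$ and \emph{degree} $-\sum k\hgt\nu_k$, where $\hgt$ is the height.
Let $U_q^{\hat\ot n}$ be the algebra of series whose terms have finitely many
total weights and degrees tending to $+\infty$. An element of
$U_q^{\hat\ot2}$ can be placed in any two positions $i<j$ of
$U_q^{\hat\ot n}$. In each such placement $E_\b\ot F_\b$ has positive degree.

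\subsection{The universal $R$-matrix}

Let $\kappa$ be the operator acting by $q^{-(\lambda,\lambda')}$ on a product of
vectors of weights $\lambda,\lambda'$. We adjoin it to $U_q^{\hat\ot2}$, and
commuting copies $\kappa_{ij}$ to $U_q^{\hat\ot n}$, by the rule
\begin{equation}\label{psi}
\Psi(a\ot b):=\kappa(a\ot b)\kappa^{-1}=aL_{-\nu}\ot L_{-\mu}b
\qquad(a,b\mbox{ of weights }\mu,\nu).
\end{equation}
The universal $R$-matrix is $R_q=\Theta_{\b_N}\cdots\Theta_{\b_1}\kappa$, where
\begin{equation}\label{theta}
\Theta_\b=\sum_{n\ge0}(-1)^nq_\b^{-n(n-1)/2}\,\bar E_\b^n\ot F_\b^{(n)}
=\sum_{n\ge0}(-1)^nq_\b^{-n(n-1)/2}\,E_\b^{(n)}\ot\bar F_\b^n .
\end{equation}
It satisfies $R_q\D(a)=\D'(a)R_q$, where $\D'$ is the opposite
comultiplication, and
\begin{equation}\label{ybe}
(R_q)_{12}(R_q)_{13}(R_q)_{23}=(R_q)_{23}(R_q)_{13}(R_q)_{12}.
\end{equation}
See \cite{KiR,LS,Ta}, or \cite[Ch.~7 and 8.30]{Ja}.

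We have $\Theta_\b=\varphi_\b(\bar E_\b\ot\bar F_\b)$, where
\begin{equation}\label{log}
\varphi_\b(X)=\exp\Big(-\sum_{n\ge1}\frac{X^n}{n(q_\b^n-q_\b^{-n})}\Big).
\end{equation}
This classical identity holds because both series have constant term 1 and
satisfy $\varphi(q_\b^2X)=(1-q_\b X)\varphi(X)$. Moving $\kappa$ to the left, we get
\begin{equation}\label{prod}
R_q=\kappa\,\varphi_{\b_N}(X_{\b_N})\cdots\varphi_{\b_1}(X_{\b_1}),\qquad
X_\b=\bar E_\b L_{-\b}\ot L_\b\bar F_\b .
\end{equation}

\subsection{The groups $G$ and $G^*$}

Let $G$ be the simply connected group of $\g$, with opposite Borel subgroups
$B_\pm=HN_\pm$. The group $G^*$ consists of the pairs
$x=(x_+,x_-)\in B_+\times B_-$ with mutually inverse $H$-components. The map
$I:G^*\to G$, $I(x)=x_+x_-^{-1}$, is \'etale. We call $t\in G^*$
\emph{diagonal} if $t_\pm\in H$.

Throughout, $\cO$ is a ring of formal power series over $\C$ in finitely many
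variables, with maximal ideal $\m$. A \emph{formal point near $t$} is an
$\cO$-point of $G^*$ with constant term $t$. Let $x,y$ be formal points near
diagonal points $t,t'$. Since $I$ is \'etale and $H$ is commutative, there are
unique formal points $x_L=x_L(x,y)$ near $t'$ and $x_R=x_R(x,y)$ near $t$ with
\begin{equation}\label{xLR}
I(x_L)=x_-I(y)x_-^{-1},\qquad I(x_R)=(x_L)_+^{-1}I(x)(x_L)_+ .
\end{equation}
The setting of \cite{KR} is $t=t'=1$.

\section{Quantized enveloping algebras at roots of 1}

Let $\e$ be a primitive root of 1 of odd order $\ell>\max_\b(\b,\b)/2$. In type
$G_2$ we take $\ell$ prime to 3. This is implicit in \cite{KR}, since otherwise
the algebra $Z_0$ below is not a Hopf subalgebra.

\subsection{The algebra $\U_\e$}\label{facts}

Let $A\subset\C(q)$ be the ring of functions regular at $\e$. We use two
standard facts.
\begin{itemize}
\item (\cite{DK,DP}) The ordered monomials in $\bar E_\b,L_\mu,\bar F_\b$ form
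a basis of an $A$-form $\U_A$ of $U_q$, which has a triangular decomposition in
either order. In $\U_\e=\U_A/(q-\e)$ the elements $e_\b=\bar E_\b^\ell$,
$f_\b=\bar F_\b^\ell$, $k_\mu=L_\mu^\ell$ are central. They generate a
subalgebra $Z_0\simeq\C[e_\b,f_\b]\ot\C[P]$.
\item (\cite{Lu1,Lu2}) There are nonzero root vectors $Y_{\pm\b}\in\g$ with the
following property. Let $M$ be an irreducible $G$-module of highest weight
$\lambda$. In the irreducible $U_q$-module of highest weight $\ell\lambda$, let
$M_A$ be the $A$-lattice generated from a highest vector by divided powers.
Then $M$ is a quotient of $M_A/(q-\e)$, with weight $\ell\mu$ corresponding to
weight $\mu$. On this quotient $E_\b^{(n)},F_\b^{(n)}$ act as
$Y_\b^m/m!,\ Y_{-\b}^m/m!$ if $n=\ell m$, and as zero if $\ell\nmid n$.
\end{itemize}

Let $k$ be the $Z_0$-point of $H$ with $\mu(k)=k_\mu$. Define $Z_0$-points
$\Lambda^\pm$ of $B_\pm$ by
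\begin{equation}\label{Lam}
\begin{aligned}
\Lambda^-&=\exp(-e_{\b_N}Y_{-\b_N})\cdots\exp(-e_{\b_1}Y_{-\b_1})\,k^{-1},\\
(\Lambda^+)^{-1}&=\exp(-f_{\b_N}Y_{\b_N})\cdots\exp(-f_{\b_1}Y_{\b_1})\,k^{-1}.
\end{aligned}
\end{equation}
Ordered products of root subgroups parametrize $N_\pm$, so
$(\Lambda^+,\Lambda^-)$ is an isomorphism $\Spec Z_0\to G^*$. This is the usual
identification \cite{DKP}, written in our conventions. The diagonal points are
those where all $e_\b$ and $f_\b$ vanish.

\subsection{The braiding automorphism}

The completions $\U_A^{\hat\ot n}$ and $\U_\e^{\hat\ot n}$ are defined as for $U_q$.

\begin{prop}\label{braid}
For $i<j$, conjugation by $(R_q)_{ij}$ restricts to an automorphism of
$\U_A^{\hat\ot n}$. Its reduction $\B_{ij}$ at $q=\e$, written $\B$ when $n=2$,
is a continuous automorphism of $\U_\e^{\hat\ot n}$, and
\begin{equation}\label{Bybe}
\B\circ\D=\D',\qquad \B_{12}\B_{13}\B_{23}=\B_{23}\B_{13}\B_{12}.
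\end{equation}
\end{prop}

Proof. By (\ref{psi}), $\Psi^{\pm1}$ preserves the $A$-form. Write the exponent
in (\ref{log}) at $X=X_\b$ as $s_\b+r_\b$, where $s_\b$ collects the powers of
$X_\b^\ell$. The coefficients of $r_\b$ lie in $A$. Those of $s_\b$ have simple
poles at $\e$, while $X_\b^\ell$ is central modulo $q-\e$. Hence, in any
positions $i<j$, both $\ad s_\b$ and $\ad r_\b$ preserve the $A$-form. They raise
the degree, so $\Ad\varphi_\b(X_\b)^{\pm1}=\exp(\pm\ad(s_\b+r_\b))$ preserves it
too. The identities (\ref{Bybe}) are reductions of those for $R_q$. \qed

The existence of $\B$ is due to Reshetikhin \cite{Re} for $sl_2$ and to Gavarini
\cite{Ga} in general. They obtained it from the asymptotics of the $q$-exponential.

Let $D_\b$ and $\tilde R_\b$ be the reductions of $\ad s_\b$ and $\exp r_\b$.
Since $s_\b$ and $r_\b$ commute,
\begin{equation}\label{Bfac}
\B=\Psi\circ\big(e^{D_{\b_N}}\Ad\tilde R_{\b_N}\big)\circ\dots\circ
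\big(e^{D_{\b_1}}\Ad\tilde R_{\b_1}\big).
\end{equation}
For a fixed $\b$ put $\xi=(\bar E_\b L_{-\b})^\ell$ and
$\eta=(L_\b\bar F_\b)^\ell$. At $q=\e$ these are $e_\b$ and $f_\b$ up to units of
$Z_0$. Let $\partial,\partial'$ be the derivations of $\U_\e$ obtained by reducing
$\ad\xi/(q_\b^\ell-q_\b^{-\ell})$ and $\ad\eta/(q_\b^\ell-q_\b^{-\ell})$. The
Leibniz rule gives
\begin{equation}\label{Dform}
D_\b=-\sum_{m\ge1}\frac{(\xi\ot\eta)^{m-1}}{\ell m}\,
\big(\partial\ot\eta+\xi\ot\partial'\big),
\end{equation}
where $\xi$ and $\eta$ act by multiplication.

\subsection{$L$-operators}

Write $\Lambda^\pm_1,\Lambda^\pm_2$ for the points (\ref{Lam}) with coefficients
in the first or the second factor of $Z_0\ot Z_0$.

\begin{prop}\label{Lrel}
In every irreducible $G$-module $M$, with $\B$ applied to matrix entries,
\[
\B(\Lambda_1^+\Lambda_2^+)=\Lambda_2^+\Lambda_1^+,\qquad
\B(\Lambda_1^-\Lambda_2^-)=\Lambda_2^-\Lambda_1^-,\qquad
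\B(\Lambda_1^-\Lambda_2^+)=\Lambda_2^+\Lambda_1^- .
\]
\end{prop}

Proof. Let an auxiliary factor, numbered 0, act on $M_A$. Put
$\tilde\Lambda_i^-=(R_q)_{i0}$ and $\tilde\Lambda_i^+=(R_q)_{0i}^{-1}$. Here
$\kappa$ becomes $L_{-\mu}$ on the weight space $\mu$ of $M_A$. By
(\ref{theta}), both are triangular matrices with entries in $\U_A$. Equation
(\ref{ybe}), with the factors taken in the orders $(0,1,2)$, $(1,2,0)$ and
$(1,0,2)$, gives the three relations for $\tilde\Lambda^\pm$ and $\Ad(R_q)_{12}$.
Now set $q=\e$ and pass to the quotient $M$. Only the terms $n=\ell m$ of
(\ref{theta}) survive, with coefficient $(-1)^m$ because $\ell$ is odd. So
$\tilde\Lambda^\pm$ becomes $\Lambda^\pm$. \qed

For generic $q$ these relations are the zero curvature representation of a
Yang--Baxter map, used in \cite{BS} for $sl_2$ and in \cite{Ts} for $gl_n$.

\section{Formal representations and holonomy $R$-matrices}

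\subsection{Irreducible representations over diagonal points}

For a diagonal point $t$, let $\U_t$ be the quotient of $\U_\e$ in which each
$z\in Z_0$ is set equal to $z(t)$. It inherits a triangular decomposition into
$\U_t^-,\U_t^0,\U_t^+$, with Borel subalgebras $\U_t^{\ge0}$ and $\U_t^{\le0}$.
The algebra $\U_t^0$ is commutative and semisimple. The algebras $\U_t^\pm$ are
graded of dimension $\ell^N$, so their augmentation ideals are nilpotent. The
next lemma is the familiar projectivity of Steinberg modules.

\begin{lemma}\label{proj}
An irreducible $\U_t$-module $V$ of dimension $\ell^N$ is induced from a
one-dimensional $\U_t^{\ge0}$-module $\C v$. It is cyclic and projective over
each of $\U_t^{\ge0}$, $\U_t^{\le0}$ and $\U_t$.
\end{lemma}

Proof. By nilpotency there are $\U_t^0$-eigenvectors $v$ and $v^-$ killed by all
$E_i$ and by all $F_i$ respectively. Then $V=\U_t^-v=\U_t^+v^-$. Counting
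dimensions,
\[
V\simeq\U_t\ot_{\U_t^{\ge0}}\C v,\qquad
V|_{\U_t^{\ge0}}\simeq\U_t^{\ge0}\ot_{\U_t^0}\C v^- .
\]
Since $\U_t^0$ is semisimple, $V$ is projective over $\U_t^{\ge0}$, and likewise
over $\U_t^{\le0}$. Thus a surjection of $\U_t$-modules onto $V$ has a
$\U_t^{\ge0}$-linear section $s$. By the first isomorphism, $v\mapsto s(v)$
extends to a $\U_t$-linear section. \qed

\subsection{Formal representations}

A \emph{formal representation at $t$} is a homomorphism
$\pi^V_x:\U_\e\to\End(V)[[x]]$, where $x$ stands for formal coordinates on $G^*$
at $t$, such that each $z\in Z_0$ acts by the scalar $z(x)$. It is
\emph{generic} if its constant term $\pi_t^V$ is irreducible of dimension
$\ell^N$. Any formal point near $t$ may be substituted for $x$.

We write $\rho_{x,y}=\pi_x^V\ot\pi_y^W$, and similarly for three factors. A PBW
tensor of large degree is divisible by a high power of some $e_\b$ or $f_\b$,
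and these act by elements of $\m$. Hence such tensor products extend
continuously to $\U_\e^{\hat\ot n}$.

\begin{lemma}\label{rigid}
Let $V$ be a tensor product of $n$ modules as in Lemma \ref{proj}. Let
$\sigma,\sigma':\U_\e^{\ot n}\to\End(V)\ot\cO$ be homomorphisms whose constant
terms are isomorphic to $V$.
\begin{enumerate}
\item The commutant of $\sigma$ is $\cO$. In particular $Z_0^{\ot n}$ acts by a
character with values in $\cO$.
\item If $\sigma$ and $\sigma'$ have the same character, every isomorphism of
their constant terms lifts to an isomorphism of $\sigma$ with $\sigma'$.
\end{enumerate}
\end{lemma}

Proof. By Burnside's theorem and Nakayama's lemma, the image of $\sigma$ spans
$\End(V)\ot\cO$ over $\cO$. This proves the first part.

In the second part, $\sigma$ and $\sigma'$ are modules over the finite free
$\cO$-algebra $C=\U_\e^{\ot n}\ot_{Z_0^{\ot n}}\cO$. The $C/\m C$-module $V$ is
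cyclic and projective, so it is isomorphic to the left ideal generated by an
idempotent. Lift this to an idempotent $p\in C$. The module $Cp$ is projective,
so any isomorphism of $Cp/\m Cp$ with the constant term of $\sigma$ lifts to a
map from $Cp$ to $\sigma$. This is a map of free $\cO$-modules with invertible
constant term, hence an isomorphism. The same applies to $\sigma'$. \qed

The construction of $Cp$ also shows that every module in Lemma \ref{proj} is the
constant term of a generic formal representation.

\begin{rem}\rm
One could ask for genericity only over the fraction field of $\C[[x]]$, that is,
for absolute irreducibility there and dimension $\ell^N$. This gives the same
representations. Indeed, the center $Z$ of $\U_\e$ then acts by scalars, so a
completed local ring $\hat Z_\chi$ surjects onto $\C[[x]]$. Since $Z$ is a normal
domain finite over $Z_0$ \cite{DP}, $\hat Z_\chi$ is a domain of the same
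dimension as $\C[[x]]$. So the surjection is bijective and $\chi$ is a smooth
point. Over a smooth point of $\Spec Z$ all irreducible modules have dimension
$\ell^N$ \cite{BG}. Hence $\pi_t^V$ is irreducible. This remark is not used below.
\end{rem}

\subsection{The holonomy Yang--Baxter equation}

Let $\pi_x^V,\pi_y^W$ be generic formal representations at diagonal points
$t,t'$, with highest vectors $v,w$. By a \emph{holonomy $R$-matrix} we mean an
invertible element $R^{V,W}(x,y)$ of $\End(V\ot W)[[x,y]]$ whose determinant does
not depend on $x,y$ and which satisfies
\begin{equation}\label{int}
R^{V,W}(x,y)\,\rho_{x,y}(a)=\rho_{x_R,x_L}(\B a)\,R^{V,W}(x,y),
\qquad a\in\U_\e^{\hat\ot2}.
\end{equation}
Since $\B\circ\D=\D'$, its composition with the flip is an isomorphism of
$\U_\e$-modules $V_x\ot W_y\to W_{x_L}\ot V_{x_R}$.

\begin{prop}\label{exist}
A holonomy $R$-matrix exists and is unique up to a factor in $\C^\times$. Its
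constant term has $v\ot w$ as an eigenvector.
\end{prop}

Proof. We start with the constant term $\rho_0=\rho_{t,t'}$. Let
$L_\mu v=\lambda(\mu)v$ and $L_\mu w=\lambda'(\mu)w$. By Lemma \ref{proj}, $V$ is
the direct sum of the spaces $V_\gamma=(\U_t^-)_{-\gamma}v$, and an element of
weight $\mu$ maps $V_\gamma$ to $V_{\gamma-\mu}$. The same holds for $W$. Let
$\kappa_0$ act on $V_\gamma\ot W_\delta$ by
$\lambda(\delta)\lambda'(\gamma)\e^{-(\gamma,\delta)}$. Then (\ref{psi}) gives
$\rho_0\circ\Psi=\Ad\kappa_0\circ\rho_0$. Since $e_\b$ and $f_\b$ vanish at
diagonal points, (\ref{Dform}) gives $\rho_0\circ D_\b=0$. So by (\ref{Bfac}),
\begin{equation}\label{R0}
\rho_0\circ\B=\Ad R_0\circ\rho_0,\qquad
R_0=\kappa_0\,\rho_0(\tilde R_{\b_N}\cdots\tilde R_{\b_1}).
\end{equation}
Each $X_\b$ kills $v\ot w$, so $R_0$ fixes this vector.

Now consider $\sigma=\rho_{x,y}\circ\B^{-1}$. By (\ref{R0}), $R_0$ is an
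isomorphism from the constant term of $\sigma$ to $\rho_0$. By Lemma
\ref{rigid}, $\sigma$ has a character $(x',y')$, which is a pair of formal points
near $t$ and $t'$. Applying $\sigma$ to Proposition \ref{Lrel}, for all $M$, we obtain
\begin{equation}\label{refac}
x_+y_+=y'_+x'_+,\qquad x_-y_-=y'_-x'_-,\qquad x_-y_+=y'_+x'_- .
\end{equation}
Therefore
\begin{align*}
I(y')&=(y'_+x'_-)(y'_-x'_-)^{-1}=x_-I(y)x_-^{-1},\\
y'_+I(x')(y'_+)^{-1}&=(y'_+x'_+)(y'_+x'_-)^{-1}=I(x).
\end{align*}
By (\ref{xLR}) this means $(x',y')=(x_R,x_L)$.

Lemma \ref{rigid} now lifts $R_0$ to an isomorphism $S$ from $\sigma$ to
$\rho_{x_R,x_L}$. By continuity $S$ satisfies (\ref{int}). Let $d=\dim(V\ot W)$.
Every element of $1+\m$ has a unique $d$-th root in $1+\m$, so
$(\det R_0/\det S)^{1/d}S$ is a holonomy $R$-matrix with constant term $R_0$. By
Lemma \ref{rigid}, any other one differs from it by a scalar series. The $d$-th
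power of this series is constant, so the series is constant. \qed

\begin{thm}\label{main}
Let $\pi_x^V,\pi_y^W,\pi_z^U$ be generic formal representations at any three
diagonal points. Their holonomy $R$-matrices satisfy
\begin{multline}\label{hYBE}
R^{V,W}_{12}\big(x_R(x,x_L(y,z)),x_R(y,z)\big)\,
R^{V,U}_{13}\big(x,x_L(y,z)\big)\,R^{W,U}_{23}(y,z)\\
=R^{W,U}_{23}\big(x_L(x,y),x_L(x_R(x,y),z)\big)\,
R^{V,U}_{13}\big(x_R(x,y),z\big)\,R^{V,W}_{12}(x,y).
\end{multline}
\end{thm}

Proof. Call the two sides $S$ and $S'$, and let $\Phi$ be the automorphism
$\B_{12}\B_{13}\B_{23}=\B_{23}\B_{13}\B_{12}$. Applying (\ref{int}) three times to
each side gives triples of formal points $\mathbf p,\mathbf p'$ such that
\[
S\rho_{x,y,z}(a)S^{-1}=\rho_{\mathbf p}(\Phi a),\qquad
S'\rho_{x,y,z}(a)S'^{-1}=\rho_{\mathbf p'}(\Phi a)
\]
for all $a\in\U_\e^{\hat\ot3}$. Thus $\rho_{\mathbf p}$ and $\rho_{\mathbf p'}$ are
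conjugate. They have the same character, which means $\mathbf p=\mathbf p'$. So
$S^{-1}S'$ commutes with $\rho_{x,y,z}$, and $S'=cS$ for a scalar series $c$.

Both $\det S$ and $\det S'$ are the product of the same three constants. Hence a
power of $c$ is 1, and $c$ is constant. The constant terms of $S$ and $S'$
multiply the tensor product of the highest vectors by the same three
eigenvalues. Hence $c=1$. \qed

\subsection{The formula of Kashaev and Reshetikhin}

It remains to check that for $t=t'=1$ these are the operators of \cite{KR}. As
there, we complete $\U_\e$ and $\U_\e^{\ot2}$ at the identity of $G^*$ and of
$G^*\times G^*$. The factors of (\ref{Bfac}) extend continuously to this completion.

Put $\R_\b=e^{D_\b}$. By (\ref{Dform}) this is the Hamiltonian flow of a multiple
of $\mathrm{Li}_2(X_\b^\ell)$. Let $\e_\b=\e^{(\b,\b)/2}$. The identity
$\sum_{m=0}^{\ell-1}m\zeta^m=\ell/(\zeta-1)$, valid for $\zeta^\ell=1\ne\zeta$,
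shows on taking logarithms that
\[
\tilde R_\b=(1-X_\b^\ell)^{\frac{\ell-1}{2\ell}}
\prod_{m=0}^{\ell-1}\big(1-\e_\b^{-2m-1}X_\b\big)^{-m/\ell}.
\]
The first factor is central and may be omitted in what follows.

Put $c_\mu=\exp(\ell^{-1}\log k_\mu)$ and $\bar L_\mu=L_\mu c_\mu^{-1}$, so that
$\bar L_\mu^\ell=1$. For $\gamma\in Q/\ell Q$ let $P_\gamma$ be the minimal
idempotent of the algebra generated by the $\bar L_\mu$ such that
$\bar L_\mu P_\gamma=\e^{(\mu,\gamma)}P_\gamma$. In the notation of (\ref{psi}), set
\[
R^{(c)}=\sum_{\gamma,\delta}\e^{-(\gamma,\delta)}P_\gamma\ot P_\delta,\qquad
\R^{(c)}(a\ot b)=ac_{-\nu}\ot c_{-\mu}b .
\]
Then $\Psi=\R^{(c)}\circ\Ad R^{(c)}$. The derivations $\partial,\partial'$
multiply $\bar L_\mu$ by central elements, which vanish because
$\bar L_\mu^\ell=1$. So each $\R_\b$ fixes $R^{(c)}$. Moving the inner
automorphisms in (\ref{Bfac}) to the right gives $\B=\R\circ\Ad R$, where
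\begin{gather*}
\R=\R^{(c)}\R_{\b_N}\cdots\R_{\b_1},\qquad R=R^{(c)}R_{\b_N}\cdots R_{\b_1},\\
R_{\b_j}=(\R_{\b_{j-1}}\cdots\R_{\b_1})^{-1}(\tilde R_{\b_j}).
\end{gather*}
These are the singular and regular parts of $R_q$ used in \cite{KR}. We have
recomputed them from (\ref{prod}), so the constants, the factors $L_{\pm\b}$ and
the placement of inverses differ in places from the formulas printed there.

\begin{prop}\label{formula}
We have $\rho_{x,y}\circ\R^{-1}=\sigma_1\ot\sigma_2$ for representations
$\sigma_1,\sigma_2$ of $\U_\e$ over $\C[[x,y]]$. There are operators $T_1$,
depending only on $(x_L)_+$ and $x$, and $T_2$, depending only on $x_-$ and $y$,
such that $\sigma_1=\Ad T_1\circ\pi^V_{x_R}$,
$\sigma_2=\Ad T_2\circ\pi^W_{x_L}$, and
\begin{equation}\label{KRform}
(T_1^{-1}\ot T_2^{-1})\,(\pi_x^V\ot\pi_y^W)(R)
\end{equation}
is a holonomy $R$-matrix.
\end{prop}

Proof. Let $\sigma\ot\sigma'$ be any product of representations with constant
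terms $\pi^V_1$ and $\pi^W_1$. Central elements act in it by scalars. Since
$\partial\xi=\partial'\eta=0$, formula (\ref{Dform}) gives
\[
(\sigma\ot\sigma')\circ\R_\b^{-1}
=\Big(\sum_n\frac{a^n}{n!}\,\sigma\circ\partial^n\Big)\ot
\Big(\sum_n\frac{b^n}{n!}\,\sigma'\circ\partial'^{\,n}\Big)
\]
for some $a,b\in\m$. This is a product of the same kind. Composition with
$(\R^{(c)})^{-1}$ only rescales elements of a given weight by a scalar in $1+\m$,
in each factor separately. This proves the first claim.

Next, $\sigma_1\ot\sigma_2=\Ad\rho_{x,y}(R)\circ\rho_{x,y}\circ\B^{-1}$, so
$\sigma_1,\sigma_2$ have characters $x_R,x_L$. Lemma \ref{rigid} provides $T_1$
and $T_2$, and then (\ref{KRform}) satisfies (\ref{int}).

Finally, $R$ and $\R^{-1}(1\ot\U_\e)$ lie in the closure of
$\U_\e^{\ge0}\ot\U_\e$. So $\det\rho_{x,y}(R)$ and $\sigma_2$ depend only on $y$
and on the isomorphism class of the restriction of $\pi_x^V$ to $\U_\e^{\ge0}$. By
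Lemma \ref{proj}, the proof of the second part of Lemma \ref{rigid} applies to
this restriction. Its class therefore depends only on the values of $e_\b$ and
$k_\mu$, that is, on $x_-$. Setting the coordinates $f_\b(x)$ to zero in $T_2$, we
may take $T_2$ to be a function of $(x_-,y)$. We rescale it so that
$\det(1\ot T_2)=\det\rho_{x,y}(R)$. Symmetrically, we may take $T_1$ to be a
function of $(x,y_+)$ with $\det T_1=1$. By (\ref{refac}) and (\ref{xLR}),
$y_+=x_-^{-1}(x_L)_+(x_R)_-$ is a function of $(x_L)_+$ and $x$. With these
choices (\ref{KRform}) has determinant 1. \qed

In \cite{KR} the representations $\sigma_1,\sigma_2$ are written as twists of
$\pi_x^V,\pi_y^W$ by lifted dressing transformations, and the intertwiners are
denoted $T(x_L(x,y)_+|x)$ and $T(x_-|y)$. They are defined there up to scalars,
which are chosen in the course of the proof. Thus (\ref{KRform}) is the operator
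of \cite{KR}, and Theorem \ref{main} together with Proposition \ref{formula}
proves \cite[Theorem 2]{KR}.

\section{Conclusion}

The holonomy Yang--Baxter equation follows from the ordinary one for $\B$. The
separate singular and regular parts are needed only to write the solution in the
form (\ref{KRform}), and no Yang--Baxter type identity for either of them is
required.

Theorem \ref{main} is somewhat more general than the theorem of \cite{KR},
because the base points may be any diagonal points. Every regular semisimple
conjugacy class of $G$ contains the image of such a point. Like that theorem, it
concerns formal power series. We have not considered the analytic continuation
over whole symplectic leaves or the invariants of tangles, which are also
discussed in \cite{KR}. For $sl_2$ the global questions are studied in
\cite{BGPR,MR}.

\end{document}
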